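\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem*{untheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Vanishing on log smooth varieties]{Kawamata-Viehweg vanishing fails\\ for proper log smooth varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

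\begin{abstract}
We construct a proper log smooth threefold over the standard complex log point, with smooth projective rational components, and a globally generated line bundle of positive degree on it that violates Kawamata-Viehweg vanishing. No such bundle exists on a semistable log surface. The threefold is not projective, and we prove several cases of the vanishing under projectivity assumptions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper shows that the vanishing theorems of Kawamata-Viehweg \cite{kawamata, viehweg} and Grauert-Riemenschneider \cite{GR} do not extend from smooth proper varieties to proper log smooth varieties in characteristic zero.

Friedman \cite{friedman} singled out a condition, $d$-semistability, that a normal crossing variety must satisfy in order to be the special fibre of a semistable family. It was later understood to mean that the variety is log smooth of semistable type over the standard log point \cite{KN, steenbrink, fkato}. Such a \emph{semistable log variety} need not be smoothable \cite{PP}, but in many respects it behaves as if it were. It carries a limit mixed Hodge structure \cite{steenbrink}. When it is projective this structure is polarized \cite{fujisawa}, and Kodaira vanishing holds (see \cite{fujino-slc}, and \cite{NY} for positive characteristic). Non-projective examples with projective components are also in common use, as a source of non-K\"ahler manifolds \cite{HS}.

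The Kawamata-Viehweg theorem holds on every smooth proper complex variety, projective or not. For a semistable log variety $X$ of dimension $n$, its analogue reads
\begin{equation}\label{eq:KV}
L \text{ nef and } L^n>0 \quad\Longrightarrow\quad H^i(X,\omega_X\otimes L)=0 \text{ for all } i>0.
\end{equation}
This is true if $X$ is the special fibre of a proper semistable algebraic family and $L$ extends to a relatively nef line bundle, by relative vanishing on the total space. The strength of (\ref{eq:KV}) is that $L$ has to be big on only one component of $X$. The closest general results, due to Ambro and Fujino \cite{ambro, fujino-slc}, apply to arbitrary normal crossing varieties, but they ask $L$ to be big on every stratum. In that generality one big component is not enough: glue two copies of the blowup of $\bP^n$ at a point along the exceptional divisors. This example is not $d$-semistable, because both normal bundles are negative. To our knowledge, it has not been decided whether $d$-semistability suffices for (\ref{eq:KV}).

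To see what is at stake, suppose that $L$ is big on a component $D_1$ and trivial on an adjacent component $D_2$, and that $Y=D_1\cap D_2$ meets no other component. The normal bundle of $Y$ in $D_1$ then has big dual, so by $d$-semistability the normal bundle of $Y$ in $D_2$ is big. If $Y$ were a big divisor on $D_2$, twisting $L$ by a small real multiple of $\cO(D_1)$ would make it big on both components, and one could hope to spread positivity over all of $X$ in this way.

The log structure, however, sees only normal bundles. We construct a projective threefold $D$ with a boundary divisor $B$, such that the normal bundles of $B$ allow a big component to be attached, although no divisor supported on $B$ is big. This leaves room in $D\setminus B$ for a rational curve with normal bundle $\cO(1)^{\oplus 2}$. Two copies of the resulting variety can be joined along that curve, by the gluing of Donaldson and Friedman \cite{DF}. The outcome is as follows.

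\begin{untheorem}[Theorem \ref{thm:main}]
For every $n\geq 3$ there are a proper semistable log variety $X$ of dimension $n$, whose strata are smooth, projective and rational, and a globally generated line bundle $L$ with $L^n>0$, such that
$$
H^2(X,\omega_X\otimes L^{m})\neq 0\qquad\text{for all } m\geq 1.
$$
For $n=3$, the bundle $L$ is the pullback of $\cO(1)$ along a surjective morphism $f\colon X\to \bP^3$, and $R^2f_*\omega_X\neq 0$.
\end{untheorem}

The threefold has no smoothing, even as a complex space (Corollary \ref{cor:smoothing}). It is not dominated by any projective semistable log variety, so Chow's lemma also fails in this category (Corollary \ref{cor:chow}).

We complement the example with two positive results. For semiample $L$, the vanishing (\ref{eq:KV}) holds on all semistable log surfaces, and it holds for $i\geq n-1$ on projective semistable log varieties (Theorem \ref{thm:mumford}). So the dimension bound in the Main Theorem is sharp. If $X$ has two components, both projective, then (\ref{eq:KV}) holds whenever $L$ is semiample or $n=3$ (Theorem \ref{thm:two}). We do not settle (\ref{eq:KV}) for all \emph{projective} semistable log varieties. For semiample $L$, the first case left open is $i=1$ on a projective threefold with at least three components.

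\subsection*{Outline}

Section \ref{sec:prelim} collects what we need about $d$-semistability, real twists and toric bundles. The threefold $D$ is built in Section \ref{sec:component}, and the components to be attached to it in Section \ref{sec:cap}. In Section \ref{sec:example} we assemble the pieces and prove the Main Theorem. Section \ref{sec:projective} contains the positive results.

\subsection*{Notations and conventions}

All schemes are of finite type over $\bC$. We write $N_{Y/D}$ for a normal bundle and $\equiv$ for numerical equivalence, and we mix additive and multiplicative notation for line bundles. On $\bP^1\times\bP^1$, the bundle $\cO(a,b)$ has degree $a$ on the curves $\ell=\bP^1\times\{\mathrm{pt}\}$ and degree $b$ on the curves $\{\mathrm{pt}\}\times \bP^1$.

We denote by $T=\bG_m^2$ the torus with coordinates $(z,u)$. On a toric surface, $z^au^b$ has order $ax+by$ along the curve that corresponds to the primitive ray $(x,y)$.

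\section{Preliminaries}\label{sec:prelim}

This section fixes the terminology and records some elementary facts.

\subsection{Semistable log varieties}\label{sec:semistable}

Let $X=\bigcup_{i\in I} D_i$ be a simple normal crossing variety of pure dimension $n$. We write $D_{ij}$ and $D_{ijk}$ for the intersections of two and three distinct components. The sheaf $\cT^1_X=\mathcal{E}xt^1(\Omega_X,\cO_X)$ is a line bundle on the singular locus of $X$, and by \cite[Sections 1 and 2]{friedman}
\begin{equation}\label{eq:triple}
\cT^1_X|_{D_{ij}}\cong N_{D_{ij}/D_i}\otimes N_{D_{ij}/D_j}\otimes \cO_{D_{ij}}\Big(\sum_k D_{ijk}\Big).
\end{equation}
The variety $X$ is \emph{$d$-semistable} if $\cT^1_X$ is trivial. This holds if $X$ is a fibre of a regular function on a smooth variety.

\begin{definition}
A \emph{semistable log variety} is a connected, proper, $d$-semistable simple normal crossing variety.
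\end{definition}

Such a variety has a log structure of semistable type that makes it log smooth over the standard log point \cite{KN, fkato}. Its top logarithmic forms make up the dualizing sheaf $\omega_X$.

\begin{lemma}\label{lemma:tree}
Let $X$ be a proper simple normal crossing threefold without quadruple points. Assume that the incidence graph of its double surfaces and triple curves is a forest, and that the bundles (\ref{eq:triple}) are trivial. Then $X$ is $d$-semistable.
\end{lemma}

\begin{proof}
Choose a trivialization on each double surface. Along a triple curve these differ by constants, because the curve is proper and connected. As the graph is a forest, we can rescale them so that they agree. Near a triple curve the singular locus is the product of a line with the union of three coordinate axes, so the rescaled trivializations glue.
\end{proof}

\subsection{Real twists}\label{sec:twists}

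Let $X$ be a semistable log variety. A \emph{compatible class} is a collection $M=(M_i)$ of real numerical divisor classes on the $D_i$, such that $M_i$ and $M_j$ agree on $D_{ij}$. Every line bundle on $X$ gives one. For weights $a\in\bR^I$, the \emph{twist} $\Theta_a$ is defined by
$$
(\Theta_a)_i=\sum_{j}(a_j-a_i)D_{ij}.
$$
The restrictions of $(\Theta_a)_i$ and $(\Theta_a)_j$ to $D_{ij}$ differ by $a_j-a_i$ times the class of (\ref{eq:triple}), so $\Theta_a$ is compatible. In a semistable family it would be the restriction of $\sum a_iD_i$.

\subsection{Toric bundles}\label{sec:toric}

Let $\Gamma=\bP^1$, and let $\tau$ be the $T$-torsor on $\Gamma$ whose associated $\bA^2$-bundle is the total space of $\cO(1)\oplus\cO(2)$. For a $T$-variety $\Sigma$ we denote by $\Sigma^\tau\to\Gamma$ the associated bundle with fibre $\Sigma$. Equivariant line bundles on $\Sigma$ induce line bundles on $\Sigma^\tau$. A function on $\Sigma$ of the same weight as $z^au^b$ induces a section of the pullback of $\cO_\Gamma(a+2b)$. If $\Sigma$ is a smooth toric surface, then $\Sigma^\tau$ is smooth, rational and quasi-projective.

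Two non-complete smooth toric surfaces will play a special role. Their rays are listed below, and their two-dimensional cones are spanned by consecutive rays:
\begin{align*}
\Sigma&:\quad (0,1),\ (1,1),\ (2,1),\ (3,1),\ (1,0),\\
\Sigma_0&:\quad (0,1),\ (1,1),\ (2,1),\ (3,1),\ (-2,-1).
\end{align*}
The surface $\Sigma$ is obtained from $\bA^2$ by three blowups. In both surfaces, let $E_k$ be the complete curve given by the ray $(k,1)$, for $k=1,2,3$, and let $E=E_1\cup E_2\cup E_3$. Let $E_\infty\subset\Sigma$ be the curve given by $(1,0)$.

\begin{lemma}\label{lemma:shear}
The two chains $E$ are equivariantly isomorphic. Under this isomorphism, as equivariant line bundles,
$$
N_{E_k/\Sigma_0}\cong N_{E_k/\Sigma}\quad (k=1,2),\qquad N_{E_3/\Sigma_0}\cong\cO_\Sigma(E_3+E_\infty)|_{E_3}.
$$
\end{lemma}

\begin{proof}
Deleting the last ray gives the same open toric surface in both cases. It contains all of $E$ except one point of $E_3$. This identifies the two chains, and the normal bundles of $E_1$ and $E_2$. In a neighbourhood of $E_3$, the character $z/u^2$ is an equation for $E_3+E_\infty$ on $\Sigma$, and for $E_3$ on $\Sigma_0$. So the last two bundles are both trivial, with the same weight.
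\end{proof}

\section{The central component}\label{sec:component}

Here we realize the divisor $E^\tau\subset\Sigma_0^\tau$, together with its normal bundles, inside a threefold where it is far from being big.

\begin{proposition}\label{prop:D}
There is a smooth projective rational threefold $D$ that contains a simple normal crossing divisor $B=Y_1\cup Y_2\cup Y_3$ and a surface $Q$ disjoint from $B$, such that:
\begin{itemize}
\item[(a)] there is an isomorphism $B\cong E^\tau$ that identifies $Y_k$ with $E_k^\tau$, and $N_{Y_k/D}$ with $N_{E_k^\tau/\Sigma_0^\tau}$, for $k=1,2,3$;
\item[(b)] $Q\cong\bP^1\times\bP^1$ and $N_{Q/D}\cong\cO(1,-1)$;
\item[(c)] a general point of $D$ lies on a complete curve disjoint from $B\cup Q$.
\end{itemize}
\end{proposition}

\subsection{Three blowups}

Let $S=\bP^1\times\bP^1$. Let $p\colon W_0\to S$ be the $\bP^1$-bundle that compactifies the total space of $\cO(2,-1)$, with zero section $F_0$ and section at infinity $F_\infty$. Let $U_0$ be the preimage of the diagonal of $S$. Then
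$$
\cO(F_0)\cong\cO(F_\infty)\otimes p^*\cO(2,-1),\qquad \cO(U_0)\cong p^*\cO(1,1).
$$
The divisors $F_0$ and $U_0$ meet transversally along a rational curve, which we identify with $\Gamma$. Their degrees on $\Gamma$ are $1$ and $2$.

We blow up $\Gamma$. Then, twice more, we blow up the intersection of the newest exceptional divisor with the strict transform of $F_0$. Call the result $W$, and call $Y_1,Y_2,Y_3$ the exceptional divisors in order of appearance. Let $F$ and $U$ be the strict transforms of $F_0$ and $U_0$. Omitting pullbacks from the notation, we have
\begin{equation}\label{eq:classes}
F=F_0-Y_1-2Y_2-3Y_3,\qquad U=U_0-Y_1-Y_2-Y_3.
\end{equation}
The surface $F\cong S$ is disjoint from $U$, $Y_1$, $Y_2$ and $F_\infty$, and it meets $Y_3$ transversally along the diagonal. Hence
$$
N_{F/W}\cong\cO(2,-1)\otimes\cO(-3,-3)=\cO(-1,-4).
$$

The two divisors $F_0,U_0$ define a smooth morphism $W_0\to[\bA^2/T]$. The preimage of the origin is $\Gamma$, and the induced torsor on it is $\tau$. Blowing up commutes with smooth base change, so
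\begin{equation}\label{eq:pullback}
W\cong W_0\times_{[\bA^2/T]}[\Sigma/T].
\end{equation}
In particular $Y_1\cup Y_2\cup Y_3\cong E^\tau$. The restrictions of $\cO(Y_k)$ and $\cO(F)$ to this surface are induced by $\cO_\Sigma(E_k)$ and $\cO_\Sigma(E_\infty)$.

\subsection{One contraction}

The normal bundle of $F$ has degree $-1$ on the curves $\ell\subset F$. We check that they can be contracted without losing projectivity.

\begin{lemma}\label{lemma:contract}
The threefold $W$ is the blowup of a smooth projective threefold $D_0$ along a smooth curve $C$, with exceptional divisor $F$ and exceptional fibres $\ell$.
\end{lemma}

\begin{proof}
Put $G=F_\infty+3U+2Y_1+Y_2$, an effective divisor disjoint from $F$. By (\ref{eq:classes}),
$$
M:=\cO(F)\otimes p^*\cO(1,5)\cong\cO(G)\otimes p^*\cO(0,1).
$$
The first expression provides sections of $M$ whose common zero locus is $F$, and the second provides sections that generate $M$ near $F$. So $M$ is globally generated. Let $\psi\colon W\to V$ be the associated morphism with connected fibres onto a normal projective variety. Then $F$ is a union of fibres of $\psi$. Since $M|_F\cong\cO(0,1)$, these fibres are the curves $\ell$. Put $C=\psi(F)$.

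The divisor $-F$ is ample on the fibres over $C$, hence relatively ample over an open neighbourhood $V_0$ of $C$. It is trivial on the fibres over $V_0\setminus C$, so $\psi$ is an isomorphism there. By the criterion of Fujiki and Nakano \cite{FN}, the curves $\ell$ can be blown down to a complex manifold. Since $V_0$ is normal, it is this blowdown. So $V_0$ is smooth, and over it $\psi$ is the blowup of $C$.

Let $D_0\to V$ be obtained by gluing $V_0$ and $W\setminus F$ along $V_0\setminus C$. If $A$ is ample on $W$, then $A+(A\cdot\ell)F$ descends to $D_0$. It is relatively ample over $V_0$ and over $V\setminus C$, hence over $V$. Therefore $D_0$ is projective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:D}]
The surface $Y_3$ meets each curve $\ell\subset F$ transversally in one point. So it maps isomorphically onto a smooth divisor of $D_0$, whose pullback to $W$ is $Y_3+F$. The surfaces $Y_1$ and $Y_2$ do not meet $F$. Thus $B=Y_1\cup Y_2\cup Y_3$ embeds in $D_0$ as a simple normal crossing divisor. The normal bundles of $Y_1$ and $Y_2$ are unchanged, while
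$$
N_{Y_3/D_0}\cong\cO_W(Y_3+F)|_{Y_3}.
$$
By (\ref{eq:pullback}) and Lemma \ref{lemma:shear}, property (a) holds for $D_0$.

The open set $D_0\setminus B$ contains $W_0\setminus(F_0\cup F_\infty)$. The total space of $\cO(2,-1)$ is the blowup of the zero section in the total space of $\cO_{\bP^1}(2)^{\oplus2}$, so the latter open set is the complement of the zero section in $\cO_{\bP^1}(2)^{\oplus2}$. A nowhere vanishing section of this vector bundle gives a rational curve $R\subset D_0\setminus B$ with normal bundle $\cO(2)^{\oplus2}$. Blow up a point of $R$. The strict transform of $R$ has normal bundle $\cO(1)^{\oplus2}$. Let $D$ be the blowup along it, and $Q$ the last exceptional divisor. Then (a) and (b) hold. A general section of $\cO_{\bP^1}(2)^{\oplus2}$ misses both $R$ and the zero section, which gives (c).
\end{proof}

\begin{remark}
The difference between $D$ and $\Sigma_0^\tau$ is visible along the curve $C\subset Y_3$. Its normal sequence in $D$ is
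$$
0\to\cO(-5)\to\cO(-4)^{\oplus2}\to\cO(-3)\to0,
$$
whereas in $\Sigma_0^\tau$ the corresponding sequence is split by the torus action. Formula (\ref{eq:triple}) does not detect this extension class.
\end{remark}

\section{The cap}\label{sec:cap}

We now build three components that can be attached to $\Sigma_0^\tau$ along $E^\tau$. We use the toric degeneration associated with a polyhedral complex \cite{KKMS}.

In $\bR^2$, let $v_0=(0,0)$ and $v_k=(k,1)$ for $k=1,2,3$. Consider the polyhedral complex whose maximal cells are:
\begin{itemize}
\item the triangles $v_0v_1v_2$ and $v_0v_2v_3$;
\item the half-strips $[v_{k-1},v_k]+\bR_{\geq0}(0,1)$, for $k=1,2,3$;
\item the half-strip $[v_0,v_3]+\bR_{\geq0}(-2,-1)$.
\end{itemize}
Place it at height one in $\bR^3$. The closed cones over its cells are unimodular and form a fan. This fan defines a smooth toric threefold $\cS$ with a $T$-invariant function $\cS\to\bA^1$. The fibre over $0$ is a reduced simple normal crossing surface $\cS_0$, with one component $\Sigma_k$ for each vertex $v_k$.

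The fan of $\Sigma_k$ is the star of $v_k$. For $k=0$ we recover the surface $\Sigma_0$ of (\ref{sec:toric}), and $\Sigma_0\cap\Sigma_k=E_k$. The rays of the other components are
\begin{align*}
\Sigma_1&:\quad (1,0),\ (0,1),\ (-1,-1),\\
\Sigma_2&:\quad (1,0),\ (0,1),\ (-1,0),\ (-2,-1),\\
\Sigma_3&:\quad (0,1),\ (-1,0),\ (-3,-1),\ (-2,-1).
\end{align*}
The surfaces $\Sigma_1\cong\bP^2$ and $\Sigma_2\cong\mathbb{F}_2$ are complete, and $\Sigma_3$ is not. The five double curves correspond to the bounded edges. They are complete, since each such edge lies in two maximal cells. The two triple points correspond to the triangles, and the incidence graph of double curves and triple points is a tree.

\begin{lemma}\label{lemma:cap}
There are a smooth projective compactification $P_3$ of $\Sigma_3^\tau$ and a birational morphism $g\colon P_3\to\bP^3$ that contracts $(\Sigma_0\cap\Sigma_3)^\tau\cup(\Sigma_2\cap\Sigma_3)^\tau$ to a point $o$.
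\end{lemma}

\begin{proof}
Along the four rays of $\Sigma_3$, in the order listed, the character $z^{-1}$ has orders $0,1,3,2$, and $uz^{-2}$ has orders $1,2,5,3$. So both are regular on $\Sigma_3$. Both vanish on the two double curves, which correspond to the second and third rays.

On $\Sigma_3^\tau$ they induce sections of the pullbacks of $\cO_\Gamma(-1)$ and $\cO_\Gamma$. If $s_0,s_1$ is a basis of $H^0(\Gamma,\cO(1))$, we obtain a morphism
$$
\Big(\frac{s_0}{z},\ \frac{s_1}{z},\ \frac{u}{z^2}\Big)\colon\Sigma_3^\tau\longrightarrow\bA^3
$$
that sends the double surfaces to the origin. It is birational, because $s_1/s_0$, $z/s_0$ and $u/s_0^2$ generate the function field. Embed $\Sigma_3^\tau$ in a projective space, take the closure of the graph of this morphism in the product with $\bP^3$, and resolve its singularities without changing $\Sigma_3^\tau$.
\end{proof}

Put $P_1=\Sigma_1^\tau$ and $P_2=\Sigma_2^\tau$. The \emph{cap} is the proper variety $P=P_1\cup P_2\cup P_3$ obtained from $(\Sigma_1\cup\Sigma_2\cup\Sigma_3)^\tau$ by compactifying the last component. This does not affect the double surfaces, which are already proper. The cap contains $E^\tau$ as a closed subscheme.

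\section{The counterexample}\label{sec:example}

All the pieces are now available.

\begin{theorem}\label{thm:main}
For every $n\geq 3$ there are a semistable log variety $X$ of dimension $n$, whose strata are smooth, projective and rational, and a globally generated line bundle $L$ with $L^n>0$, such that $H^2(X,\omega_X\otimes L^m)\neq0$ for all $m\geq1$. For $n=3$ we have $L=f^*\cO(1)$ for a surjective morphism $f\colon X\to\bP^3$, and $R^2f_*\omega_X\neq0$.
\end{theorem}

\begin{proof}
We treat $n=3$ first.

\medskip

\emph{Construction of $X$}:

\medskip

Glue $D$ to $P$ along the isomorphism $B\cong E^\tau$ of Proposition \ref{prop:D}, and call the result $Z$. Then glue two copies of $Z$ along $Q$, by the involution that exchanges the factors of $\bP^1\times\bP^1$, and call the result $X$. Both are pushouts along closed immersions, so $X$ is a connected proper scheme. It has eight components.

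At each point of $B$, the formal germs of $D$ and of $\Sigma_0^\tau$ are isomorphic by a map that is the identity on $B$. Indeed, both are smooth germs of dimension three that contain the same hypersurface germ. So $Z$ has the same singularities as $\cS_0^\tau$, and $X$ has simple normal crossings. Its components are projective and rational, its double surfaces are $\bP^1$-bundles over $\bP^1$, and its triple curves are copies of $\Gamma$.

\medskip

\emph{$X$ is $d$-semistable}:

\medskip

The variety $\cS_0^\tau$ is a fibre of a function on the smooth variety $\cS^\tau$, so the bundles (\ref{eq:triple}) are trivial on its double surfaces. By Proposition \ref{prop:D}(a), they are the same as the corresponding bundles for $Z$. On $Q$ the bundle (\ref{eq:triple}) is $\cO(1,-1)\otimes\cO(-1,1)\cong\cO_Q$. The incidence graph consists of two trees and the isolated vertex $Q$, so Lemma \ref{lemma:tree} applies.

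\medskip

\emph{Failure of vanishing}:

\medskip

Define $f\colon X\to\bP^3$ to be $g$ on each of the two copies of $P_3$, and to be constant with value $o$ on the other six components. This is a morphism by Lemma \ref{lemma:cap}. The bundle $L=f^*\cO(1)$ is globally generated, and $L^3=2$.

Let $A$ be the preimage of a surface of degree $m$ that does not contain $o$. It is a Cartier divisor in $|L^m|$. It is the disjoint union of two non-empty divisors, one in each copy of $P_3$. So $h^0(\cO_A)\geq2$, while $h^0(\cO_X)=1$. The sequence
$$
0\to L^{-m}\to\cO_X\to\cO_A\to0
$$
gives $H^1(X,L^{-m})\neq0$, and Serre duality gives $H^2(X,\omega_X\otimes L^m)\neq0$. For large $m$ this last group is $H^0(\bP^3,R^2f_*\omega_X\otimes\cO(m))$, so $R^2f_*\omega_X\neq0$.

\medskip

\emph{Higher dimensions}:

\medskip

For $n>3$, take $X\times\bP^{n-3}$ with the bundle $L\boxtimes\cO(n-2)$. Since $\omega_{\bP^{n-3}}\otimes\cO(m(n-2))$ has a non-zero section for every $m\geq1$, the K\"unneth formula gives the claim.
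\end{proof}

\begin{remark}
On $D$ the bundle $L$ is trivial, and every twist $\Theta_a$ is supported on $B\cup Q$. By Proposition \ref{prop:D}(c), no choice of real weights makes $L+\Theta_a$ big on $D$. So the positivity of $L$ cannot be spread over $X$.
\end{remark}

\begin{corollary}\label{cor:smoothing}
The threefold $X$ is not the special fibre of a proper flat analytic family over a disc whose other fibres are smooth.
\end{corollary}

\begin{proof}
The strata of $X$ are rational and its dual complex is contractible, so $H^i(X,\cO_X)=0$ for $i>0$. Hence all line bundles on $X$ would extend to such a family, after shrinking the disc.

The two parts of the preimage of a general plane give a factorization $L=L_1\otimes L_2$, where $L_1$ and $L_2$ are globally generated and $L_1^3=L_2^3=1$. The higher cohomology of the $m$-th powers of $L_1$, $L_2$ and $L$ has dimension $O(m^2)$. By semicontinuity and constancy of the Euler characteristic, their extensions have volumes $1$, $1$ and $2$ on a very general fibre. That fibre is then Moishezon. On a projective modification of it, these values contradict the inequality
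$$
\vol(L_1+L_2)^{1/3}\geq\vol(L_1)^{1/3}+\vol(L_2)^{1/3}
$$
of \cite[Theorem 11.4.9]{lazarsfeld}.
\end{proof}

\section{Comparison with the projective case}\label{sec:projective}

We end by proving that parts of (\ref{eq:KV}) survive. In this section $X$ is any semistable log variety of dimension $n\geq2$. By Serre duality, the conclusion of (\ref{eq:KV}) says that $H^j(X,L^{-1})=0$ for $j<n$.

\subsection{Connectedness}

Assume that $X$ is projective or that $n=2$. In the first case, let $H_i$ be the restriction to $D_i$ of a fixed ample class on $X$. In the second, let $H_i$ be any ample class on $D_i$. For compatible classes put
$$
q(M,M')=\sum_i M_i\cdot M_i'\cdot H_i^{n-2}.
$$
The next proof uses the familiar device from Arakelov theory of correcting a class by a vertical divisor.

\begin{lemma}\label{lemma:connected}
Every nef effective Cartier divisor $A$ on $X$ with $q(A,A)>0$ is connected.
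\end{lemma}

\begin{proof}
For a compatible class $M$, the number $M_i\cdot D_{ij}\cdot H_i^{n-2}$ is symmetric in $i$ and $j$. Hence $q(\Theta_a,M)=0$ for all weights $a$. The linear map
$$
a\longmapsto\big((\Theta_a)_i\cdot H_i^{n-1}\big)_i=\Big(\sum_j(a_j-a_i)\,D_{ij}\cdot H_i^{n-1}\Big)_i
$$
is the generator of an irreducible Markov chain on $I$. So its image is a hyperplane $\sum c_ix_i=0$ with all $c_i>0$. Put $\deg M=\sum c_i\,M_i\cdot H_i^{n-1}$. If $\deg M=0$, we can choose $a$ so that $(M+\Theta_a)_i\cdot H_i^{n-1}=0$ for every $i$. The Hodge index theorem on each $D_i$ then gives
$$
q(M,M)=q(M+\Theta_a,M+\Theta_a)\leq0.
$$

Suppose that $A$ is the disjoint union of non-empty divisors $A_1$ and $A_2$. Both are nef and of positive degree, and $q(A_1,A_2)=0$. Choose $c>0$ so that $M=A_1-cA_2$ has degree zero. Then $q(M,M)=q(A_1,A_1)+c^2q(A_2,A_2)>0$, a contradiction.
\end{proof}

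\begin{corollary}\label{cor:chow}
No projective semistable log variety admits a surjective morphism to the threefold of Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
The preimage of a general plane of $\bP^3$ would be a disconnected nef Cartier divisor $A$ with $q(A,A)>0$.
\end{proof}

\begin{theorem}\label{thm:mumford}
Assume that $X$ is projective or that $n=2$. If $L$ is semiample and $L^n>0$, then $H^0(X,L^{-1})=H^1(X,L^{-1})=0$.
\end{theorem}

\begin{proof}
We follow Ramanujam \cite{ramanujam}. Choose $m$ such that $L^m$ is globally generated. A general member of $|L^m|$ is non-empty and transversal to all strata. The associated cyclic cover $\pi$ of degree $m$ is connected, since it is totally ramified along that member. It is $d$-semistable, since $\cT^1$ is preserved by pullback along $\pi$. The sheaf $L^{-1}$ is a direct summand of $\pi_*\pi^*L^{-1}$. So we may assume that $L=\cO(A)$ with $A$ reduced.

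By Lemma \ref{lemma:connected}, the map $H^0(\cO_X)\to H^0(\cO_A)$ is an isomorphism. It remains to show that $H^1(\cO_X)\to H^1(\cO_A)$ is injective, that is, that $\Pic^0(X)\to\Pic^0(A)$ has finite kernel.

A line bundle that is trivial on each $D_i$ is given by locally constant gluing data in $\bC^\times$. Hence $\Pic^0(X)$ is semi-abelian. A kernel of positive dimension would therefore contain a non-trivial torsion point. This point defines a connected \'etale cover of $X$ on which the preimage of $A$ is disconnected, contradicting Lemma \ref{lemma:connected}.
\end{proof}

\subsection{Two components}

Even without knowing that a divisor with big normal bundle is big, one can prove for it the vanishing that holds for an ample divisor.

\begin{proposition}\label{prop:lefschetz}
Let $V$ be a smooth connected projective variety of dimension $d$. Let $Y\subset V$ be a non-empty smooth divisor whose normal bundle $N$ is big on each component, and let $\eta$ be a numerically trivial line bundle on $V$. Then $H^j(V,\eta^{-1}(-Y))=0$ for $j<d$.
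\end{proposition}

\begin{proof}
The bundle $\eta$ has a flat unitary structure. By Hodge symmetry, we must show that the pullback
$$
H^0(V,\Omega^j_V\otimes\eta)\longrightarrow H^0(Y,\Omega_Y^j\otimes\eta)
$$
is injective for $j\leq d-1$ and surjective for $j\leq d-2$.

Let $\sigma\neq0$ be in the kernel. It is closed, so $j\geq1$. Fix a component of $Y$, and let $k\geq1$ be maximal such that $\sigma$ lies in $\Omega^j_V(\log Y)(-kY)\otimes\eta$ along that component. In a flat frame, and in local coordinates with $Y=\{y=0\}$, write
$$
\sigma=y^k\Big(\frac{dy}{y}\wedge\alpha+\beta\Big),
$$
where $\alpha$ and $\beta$ do not involve $dy$. The equation $d\sigma=0$ gives $k\beta|_Y=d\alpha|_Y$, so $\alpha|_Y\neq0$ by maximality of $k$. This residue is a non-zero map from the big line bundle $N^k\otimes\eta^{-1}$ to $\Omega_Y^{j-1}$. By the theorem of Bogomolov and Sommese \cite[Corollary 6.9]{EV}, an invertible subsheaf of $\Omega_Y^{j-1}$ has Iitaka dimension at most $j-1$. Hence $j\geq d$, which proves injectivity.

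For surjectivity, cut by general hyperplanes. These preserve the bigness of $N$, so by the Lefschetz theorem we may assume $d=j+2$. Let $\omega$ be a K\"ahler class. By the Hodge-Riemann relations, the Hermitian form $h(\xi,\xi)=\sqrt{-1}^{\,j^2}\int_V\xi\wedge\bar\xi$ on $H^{j+1,1}(V,\eta)$ is positive definite on $\omega\wedge H^{j,0}(V,\eta)$, and negative definite on the primitive part. For a non-zero $\alpha\in H^{j,0}(Y,\eta)$, its Gysin image $\iota_*\alpha$ satisfies
$$
h(\iota_*\alpha,\iota_*\alpha)=\sqrt{-1}^{\,j^2}\int_Y\alpha\wedge\bar\alpha\wedge c_1(N)>0,
$$
because $N$ is the sum of an ample and an effective $\bQ$-divisor. Therefore $h^{j,0}(Y,\eta)\leq h^{j,0}(V,\eta)$, and the injective pullback map is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:two}
Assume that $X$ has two components, both projective. Let $L$ be nef with $L^n>0$. If $L$ is semiample or $n=3$, then $H^j(X,L^{-1})=0$ for all $j<n$.
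\end{theorem}

\begin{proof}
Say that $L$ is big on $D_1$. Put $Y=D_1\cap D_2$, with connected components $Y_1,\dots,Y_r$, and $N=N_{Y/D_2}\cong N_{Y/D_1}^{-1}$. Consider the sequence
$$
0\to L^{-1}|_{D_2}(-Y)\to L^{-1}\to L^{-1}|_{D_1}\to0.
$$
By Kawamata-Viehweg vanishing on $D_1$ and duality on $D_2$, it suffices to prove
\begin{equation}\label{eq:goal}
H^i(D_2,K_{D_2}+Y+L)=0\qquad\text{for } i>0.
\end{equation}

On $D_1$ write $L\sim_\bQ A+aY_s+G$, with $A$ ample, $a\geq0$, and $G$ effective and not containing $Y_s$. Then $L+aN$ is big on $Y_s$. Since $L$ is nef and bigness is an open condition,
\begin{equation}\label{eq:big}
(L+\epsilon N)|_{Y_s}\text{ is big for every $s$ and all small }\epsilon>0.
\end{equation}
From now on we work on $D_2$.

\medskip

\emph{The semiample case}:

\medskip

Let $\pi\colon D_2\to V$ be the morphism with connected fibres onto a normal variety defined by $L$. Put $\mathcal{R}^i=R^i\pi_*\cO(K_{D_2}+Y+L)$. By \cite[Theorem 6.3]{fujino}, these sheaves have no higher cohomology, and the support of a non-zero $\mathcal{R}^i$ contains $V$ or some $\pi(Y_s)$. So it is enough to show that $\mathcal{R}^i$ vanishes at the generic points of these varieties for $i>0$.

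Suppose that $\pi(Y_s)\neq V$. Pulling back an effective Cartier divisor that contains $\pi(Y_s)$, we see that a negative multiple of $N$ is effective on the general fibre of $Y_s\to\pi(Y_s)$. By (\ref{eq:big}), $N$ is also big on that fibre, so the fibre is finite. Then $\pi$ is birational, and it is an isomorphism over the generic point of the divisor $\pi(Y_s)$. This settles the case where $\pi$ is birational.

Otherwise every $Y_s$ dominates $V$. On a general fibre of $\pi$, the bundle $L$ is torsion, and $Y$ cuts out a non-empty smooth divisor with big normal bundle. Proposition \ref{prop:lefschetz} gives the required vanishing.

\medskip

\emph{The case $n=3$}:

\medskip

Suppose first that $L|_{Y_s}\equiv0$ for some $s$. For $H$ ample we have $Y_s^2\cdot H>0$ by (\ref{eq:big}), while $L\cdot Y_s\cdot H=0$ and $L^2\cdot H\geq0$. The Hodge index theorem gives $L\equiv0$ on $D_2$, and Proposition \ref{prop:lefschetz} gives (\ref{eq:goal}).

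Now suppose that $L|_{Y_s}\not\equiv0$ for every $s$. On a surface, a non-zero nef class pairs positively with a big class. So on $Y_s$ either $L^2>0$, or $L^2=0$ and $L\cdot N>0$. In both cases $(L+\epsilon Y_s)^3>L^3$ for small rational $\epsilon>0$.

For $m$ large and divisible and $0\leq k\leq m\epsilon$, Serre duality gives $H^2(Y_s,mL+kN)=0$. By the restriction sequence, passing from $mL+(k-1)Y_s$ to $mL+kY_s$ increases $h^0-h^1$ by at least $\chi(Y_s,mL+kN)$. Summing over $k$ and using Riemann-Roch, we obtain
$$
\vol(L+\epsilon Y_s)\geq(L+\epsilon Y_s)^3>L^3=\vol(L).
$$
Choose a small ample $\bQ$-divisor $A_s$ with $\vol(L+\epsilon Y_s-A_s)>\vol(L)$. Then some effective $\bQ$-divisor in the class $L+\epsilon Y_s-A_s$ has multiplicity less than $\epsilon$ along $Y_s$. Removing $Y_s$ from it gives
$$
L+\epsilon_sY_s\sim_\bQ A_s+G_s,
$$
with $\epsilon_s>0$, and $G_s$ effective and not containing $Y_s$.

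Put $M=rL+\sum_s\epsilon_sY_s$. For each $s$, the last relation writes $M$ as an ample divisor plus an effective divisor not containing $Y_s$. So the augmented base locus of $M$ contains no component of $Y$. Hence $M\sim_\bQ A+G$, with $A$ ample and $G$ effective and containing no component of $Y$. For small rational $t>0$ we have
$$
Y+L\sim_\bQ\Big(\sum_s(1-t\epsilon_s)Y_s+tG\Big)+\big((1-tr)L+tA\big).
$$
The pair $(D_2,Y+tG)$ is purely log terminal for small $t$, so the first summand is a klt boundary. The second summand is ample. Kawamata-Viehweg vanishing now gives (\ref{eq:goal}).
\end{proof}

\end{document}
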